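\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Specht modules in wild blocks]{On the Auslander--Reiten components of Specht modules in wild blocks of $F\Sigma_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be an algebraically closed field of characteristic $p>0$. We determine the position of the indecomposable Specht modules in the stable Auslander--Reiten quiver of a wild block of $F\Sigma_n$. Every such module is non-periodic and lies at the end of a component of type $\Z A_\infty$. There is no restriction on the prime or on the partition. For odd $p$ we also prove that no Specht module in a wild block is a Heller translate of another, so that each component contains at most one Specht module.
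\end{abstract}

\maketitle

\section{Introduction}

In \cite{Er}, Erdmann proves that every component of the stable Auslander--Reiten quiver of a wild block of a finite group is either a tube or of type $\Z A_\infty$. A non-projective indecomposable module in such a block therefore has a \emph{quasi-length}, which measures its distance from the end of its component. One would like to know this number for the modules that arise in practice. Even a simple module need not lie at the end (see \cite{KMU}). For symmetric groups, Bessenrodt and Uno \cite{BU} show that the simple modules in wild blocks do. Danz and Erdmann \cite{DE} took up the corresponding question for Specht modules. As far as we are aware, it has not been answered for arbitrary partitions.

In what follows $F$ is an algebraically closed field of characteristic $p>0$ and $\Sigma_n$ is the symmetric group of degree $n$. A block of $F\Sigma_n$ of weight $w$ is wild exactly when
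\begin{equation}\label{eq:wild}
p \text{ is odd and } w\geq 2, \qquad\text{or}\qquad p=2 \text{ and } w\geq 3.
\end{equation}

We prove three results about an indecomposable Specht module $S^\lambda$ in a wild block. The first is that $S^\lambda$ is not periodic, so that its component is of type $\Z A_\infty$ (Proposition \ref{prop:nonperiodic}). The second, which is our main result, is that $S^\lambda$ lies at the end of this component (Theorems \ref{thm:odd} and \ref{thm:two}). The third is that, for odd $p$, an isomorphism $\Omega^jS^\lambda\cong S^\mu$ forces $j=0$ and $\lambda=\mu$ (Theorem \ref{thm:heller}). Wildness is needed. In the principal block of $F\Sigma_p$ every Specht module is a Heller translate of the trivial module, and for $p=2$ the trivial $F\Sigma_4$-module lies in a component of type $\Z A_\infty^\infty$, which has no end.

In large characteristic one can also approach the second result through the vanishing of low-degree self-extensions of Specht modules, using \cite{KN}. Those comparison theorems do not reach the required degree when $p=2$ or $3$, and we do not use them.

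Our method is to restrict almost split sequences to cyclic subgroups, where they split. The resulting additive functions show that the quasi-length divides certain virtual Brauer characters of centralizers. The use of additive functions on components goes back to Webb \cite{We}, and Jordan types are used in this way in \cite{CFP} and \cite{Fa}. We keep track of the action of the centralizer as well, and use the $p$-quotient to turn the divisibility into a statement about symmetric functions. For odd $p$ a single $p$-cycle suffices. For $p=2$ we need the integral structure of the Specht module to exclude odd quasi-lengths greater than one, and a duality argument to deal with self-conjugate partitions.

Section \ref{section:prelim} collects the results that we quote. Section \ref{section:jordan} contains the divisibility statement. In Section \ref{section:characters} we study characters in a block and prove non-periodicity. Odd characteristic is treated in Section \ref{section:odd} and characteristic two in Section \ref{section:two}. Section \ref{section:conclude} gathers the results and lists what remains open.

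\section{Preliminaries}\label{section:prelim}

Let $\cO$ be the ring of Witt vectors of $F$. If $\zeta\in F$ is a root of unity, $\hat\zeta\in\cO$ denotes its lift of the same order. All modules and lattices are finitely generated. We write $\varphi_M$ for the Brauer character of a module $M$, and $\eta^\circ$ for the restriction of a virtual character $\eta$ to the $p$-regular classes.

\subsection{Specht modules}
For a partition $\lambda$ of $n$, let $S^\lambda_\cO$ be the Specht lattice, $\chi^\lambda$ its character, and $S^\lambda=S^\lambda_\cO/pS^\lambda_\cO$. The conjugate partition is $\lambda'$.

\begin{prop}\label{prop:specht} The following hold.
\begin{enumerate}
\item (\cite{Ja}, Theorems 11.5 and 8.15) Simple $F\Sigma_n$-modules are self-dual, and $S^\lambda\otimes\sgn\cong(S^{\lambda'})^*$.
\item (\cite{Ja}, Corollary 13.18) If $p$ is odd then $S^\lambda$ is indecomposable.
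\item (\cite{Ja2}) Some simple module occurs in $S^\lambda$ with multiplicity one.
\item (\cite{Wi}) If $p$ is odd and $(\chi^\lambda)^\circ=(\chi^\mu)^\circ$ then $\lambda=\mu$.
\end{enumerate}
\end{prop}

The next result is a special case of the filtration of James and Peel \cite{JP}. Over an arbitrary commutative ring it is obtained from \cite[Theorem II.4.11]{ABW} by passing to the weight space of weight $(1^n)$.

\begin{prop}\label{prop:JP}
The restriction of $S^\lambda_\cO$ to $\Sigma_{n-2}\times\Sigma_2$ has a filtration with factors $S^\mu_\cO\boxtimes T_{\lambda/\mu}$, one for each partition $\mu\subset\lambda$ of $n-2$. Here $T_{\lambda/\mu}$ is the trivial lattice if $\lambda/\mu$ is a horizontal domino, the sign lattice if it is a vertical domino, and the regular lattice $\cO\Sigma_2$ otherwise.
\end{prop}

\subsection{Symmetric functions and $p$-quotients}\label{subsection:sym}
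Let $\Lambda=\Z[h_1,h_2,\ldots]$ be the ring of symmetric functions \cite{Ma}, with Schur functions $s_\alpha$ and power sums $\pp_k$. We identify $\chi^\alpha$ with $s_\alpha$. The derivation $\partial_k=k\,\partial/\partial\pp_k$ preserves $\Lambda$. For a virtual character $\eta$ we have $(\partial_k\eta)(h)=\eta(ch)$, where $c$ is a $k$-cycle disjoint from $h$.

Let $A=\Lambda^{\otimes p}$, regarded as the ring of symmetric functions in $p$ alphabets $Y_0,\ldots,Y_{p-1}$. Products of Schur functions form an orthonormal basis of $A$. We use plethystic notation, so that $\pp_k[Y_i-Y_j]=\pp_k[Y_i]-\pp_k[Y_j]$ and $s_\alpha[-Y]=\pm s_{\alpha'}[Y]$. Let $D_k$ be the sum of the $p$ copies of $\partial_k$, one acting on each alphabet.

Fix a $p$-core $\kappa$. A partition $\lambda$ with core $\kappa$ is determined by its $p$-quotient $(\lambda^0,\ldots,\lambda^{p-1})$, and its weight is $w=\sum_j|\lambda^j|$. Remove $w$ rim $p$-hooks from $\lambda$, and let $\varepsilon(\lambda)$ be $-1$ raised to the sum of their leg lengths. This sign does not depend on the hooks chosen. Define
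$$\Phi(\chi^\lambda)=\varepsilon(\lambda)\prod_{j=0}^{p-1}s_{\lambda^j}[Y_j].$$
Then $\Phi$ is an isometry from the $\Z$-span of all $\chi^\lambda$ with core $\kappa$ onto $A$. Removing a rim $pk$-hook from $\lambda$, to leave $\mu$, amounts to removing a rim $k$-hook from some $\lambda^j$, and the signs of the two hooks differ by the factor $\varepsilon(\lambda)\varepsilon(\mu)$ (see \cite[Section 2.7]{JK}). The Murnaghan--Nakayama rule therefore takes the following well-known form.

\begin{prop}\label{prop:MN}
For all $k\geq1$ we have $\Phi\circ\partial_{pk}=D_k\circ\Phi$.
\end{prop}

When $p=2$ the core is self-conjugate and the quotient of $\lambda'$ is $((\lambda^1)',(\lambda^0)')$. Hence $\lambda=\lambda'$ if and only if $\lambda^0=(\lambda^1)'$.

\subsection{Auslander--Reiten components}\label{subsection:AR}
Let $G$ be a finite group. The Auslander--Reiten translate for $FG$ is $\Omega^2$, and $\Omega$ induces an automorphism of the stable Auslander--Reiten quiver. We refer to \cite[Vol.~I, Chapter 4]{Be} for background.

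\begin{prop}\label{prop:AR} The following hold.
\begin{enumerate}
\item (\cite{Er}) A non-periodic, non-projective indecomposable module in a wild block lies in a component of type $\Z A_\infty$. No module in such a component is periodic.
\item (\cite{Be}, Vol.~I, Proposition 4.12.10) The almost split sequence ending in $N$ splits on restriction to $H\leq G$ unless $N$ is relatively $H$-projective.
\item (\cite{BU}) A simple module in a block of $F\Sigma_n$ of weight at least $3$ lies at the end of its component.
\end{enumerate}
\end{prop}

The modules in a component of type $\Z A_\infty$ can be labelled $X[s,t]$, for integers $s\leq t$, in such a way that the almost split sequences are
\begin{equation}\label{eq:mesh}
0\to X[s,t]\to X[s,t+1]\oplus X[s+1,t]\oplus P_{s,t}\to X[s+1,t+1]\to0 .
\end{equation}
Here $X[s+1,s]=0$. The module $P_{s,t}$ is zero unless $X[s,t]\cong\rad P$ for an indecomposable projective module $P$. In that case $P_{s,t}=P$ and $X[s+1,t+1]\cong P/\soc P$. The quasi-length of $X[s,t]$ is $t-s+1$. The modules at the end of the component are the $X_t:=X[t,t]$, and $X_t\cong\Omega^2X_{t+1}$.

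Suppose $f$ is a function from modules to an abelian group which is additive on direct sums and on the sequences \eqref{eq:mesh}. Induction on $t-s$ gives
\begin{equation}\label{eq:wing}
f(X[s,t])=\sum_{i=s}^tf(X_i)-\sum_{s\leq a\leq b<t}f(P_{a,b}).
\end{equation}

\section{Jordan blocks along a component}\label{section:jordan}

Let $u\in G$ have order $p$, let $M$ be an $FG$-module, and let $U$ be the operator $u-1$ on $M$. For $1\leq a\leq p-1$, let $\theta_a^u(M)$ be the Brauer character of the $FC_G(u)$-module
$$(\ker U\cap\im U^{a-1})/(\ker U\cap\im U^{a}).$$
If $y\in C_G(u)$ is $p$-regular and $M_\zeta$ is its $\zeta$-eigenspace, then
$$\theta_a^u(M)(y)=\sum_\zeta\hat\zeta\cdot\#\{\text{Jordan blocks of size $a$ of $u$ on }M_\zeta\}.$$
This value depends only on the restriction of $M$ to the cyclic group $H=\langle u\rangle\times\langle y\rangle$, and it is zero for projective modules. A non-projective indecomposable $FH$-module is a Jordan block of some size $a<p$ on which $y$ acts by a scalar. The operator $\Omega$ replaces $a$ by $p-a$ and keeps the scalar. Hence
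\begin{equation}\label{eq:omega}
\theta_a^u(\Omega M)=\theta_{p-a}^u(M).
\end{equation}

\begin{prop}\label{prop:divide}
Suppose $M$ has quasi-length $\ell$ in a component of type $\Z A_\infty$. Then each $\theta^u_a(M)$ is $\ell$ times the Brauer character of an $FC_G(u)$-module.
\end{prop}

\begin{proof}
Write $M=X[1,\ell]$. A non-projective indecomposable module that is projective relative to a cyclic subgroup is periodic, and the component contains no periodic module. By Proposition \ref{prop:AR}(2), every sequence \eqref{eq:mesh} splits on restriction to every cyclic subgroup. So \eqref{eq:wing} applies to $f=\theta_a^u$. This function vanishes on projectives, and by \eqref{eq:omega} it takes the same value on all the $X_i$. Thus $\theta_a^u(M)=\ell\,\theta_a^u(X_1)$.
\end{proof}

We now relate these functions to ordinary characters. Since $\cO$ is unramified, the indecomposable $\cO\langle u\rangle$-lattices are the trivial lattice $\cO$, the augmentation ideal $I$, and $\cO\langle u\rangle$ (cf.\ \cite[Section 34B]{CR}). They reduce modulo $p$ to Jordan blocks of sizes $1$, $p-1$ and $p$, and $u$ has trace $1$, $-1$ and $0$ on them. For $p=2$, $I$ is the sign lattice.

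\begin{lem}\label{lem:lattice}
Let $L$ be an $\cO G$-lattice with character $\chi$, let $M=L/pL$, and let $y\in C_G(u)$ be $p$-regular.
\begin{enumerate}
\item If $\chi(uy)\neq0$ then $M$ is not projective over $F\langle u\rangle$.
\item If $p$ is odd then $\chi(uy)=\theta_1^u(M)(y)-\theta^u_{p-1}(M)(y)$.
\item Let $p=2$. If the restriction of $L$ to $\langle u\rangle$ has no summand $I$, then $\theta_1^u(M)(y)=\chi(uy)$. If it has no summand $\cO$, then $\theta_1^u(M)(y)=-\chi(uy)$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice $L$ is the direct sum of the eigenlattices $L_\zeta$ of $y$, and each of these is stable under $u$. Write $L_\zeta\cong\cO^{a_\zeta}\oplus I^{b_\zeta}\oplus(\text{free})$. Then $\chi(uy)=\sum_\zeta\hat\zeta(a_\zeta-b_\zeta)$. All three statements follow on reducing this decomposition modulo $p$.
\end{proof}

\section{Characters in a block and periodicity}\label{section:characters}

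Let $\mathfrak a$ be the ideal of $A$ generated by the $h_k[Y_0+\cdots+Y_{p-1}]$ with $k\geq1$, and let $\iota\colon A\to A/\mathfrak a$ be the quotient map. The ideal $\mathfrak a$ is invariant under permutations of the alphabets. We identify $A/\mathfrak a$ with $\Lambda^{\otimes(p-1)}$, so that $\iota$ is the substitution
$$Y_{p-1}=-(Y_0+\cdots+Y_{p-2}).$$
In particular $A/\mathfrak a$ is a polynomial ring over $\Z$.

\begin{lem}\label{lem:iota}
Let $\eta$ be a virtual character in a block with core $\kappa$, and let $m\geq0$ be an integer. If $\eta^\circ$ is $m$ times a virtual Brauer character, then $\iota\Phi(\eta)$ is divisible by $m$. In particular, $\eta^\circ=0$ implies $\iota\Phi(\eta)=0$.
\end{lem}

\begin{proof}
Take Schur functions $f_0,\ldots,f_{p-2}$ whose degrees add up to the weight of the block. Put
$$g=\prod_{j=0}^{p-2}f_j[Y_j-Y_{p-1}]\in A,\qquad\xi=\Phi^{-1}(g).$$
Every $D_k$ kills $g$. By Proposition \ref{prop:MN}, the virtual character $\xi$ vanishes on all permutations with a cycle of length divisible by $p$, that is, on all $p$-singular elements. It is therefore an integral combination of characters of projective lattices \cite[Section 16.2]{Se}, and so $\langle\xi,\eta\rangle\in m\Z$.

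The substitution $Y_j\mapsto Y_j-Y_{p-1}$ $(0\leq j\leq p-2)$ is adjoint to $\iota$, as one sees on power sums. Hence
$$\langle\xi,\eta\rangle=\langle g,\Phi(\eta)\rangle=\Big\langle\prod_{j=0}^{p-2}f_j[Y_j],\ \iota\Phi(\eta)\Big\rangle .$$
Thus every Schur coefficient of $\iota\Phi(\eta)$ lies in $m\Z$.
\end{proof}

\begin{lem}\label{lem:primitive}
Assume that $p$ is odd and that $\lambda$ has positive weight. Then $\iota D_1\Phi(\chi^\lambda)$ is not divisible by any prime.
\end{lem}

\begin{proof}
After permuting the alphabets we may assume $\lambda^1\neq\emptyset$. As $p\geq3$, the index $1$ differs from both $0$ and $p-1$. Write $f_j=s_{\lambda^j}$. Up to sign, the element in question is
$$\sum_{j=0}^{p-1}(\partial_1f_j)[Y_j]\prod_{i\neq j}f_i[Y_i],\qquad\text{with }Y_{p-1}=-(Y_0+\cdots+Y_{p-2}).$$
Consider its component of degree $|\lambda^0|+|\lambda^{p-1}|$ in $Y_0$. The terms $j=0$ and $j=p-1$ have smaller degree in $Y_0$, so this component is
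$$f_0[Y_0]\;f_{p-1}[-Y_0]\;\sum_{j=1}^{p-2}(\partial_1f_j)[Y_j]\prod_{\substack{1\leq i\leq p-2\\ i\neq j}}f_i[Y_i].$$
Let $r$ be a prime. The terms of the last sum have distinct multidegrees. The term $j=1$ is non-zero modulo $r$, because $\partial_1f_1$ is a non-empty sum of distinct Schur functions. The two factors in front of the sum are Schur functions up to sign. Since $A/\mathfrak a$ is a domain modulo $r$, the component is non-zero modulo $r$.
\end{proof}

\noindent\textbf{Example.} Let $p=3$ and $\lambda=(3^3)$, with quotient $((1),(1),(1))$. Put $x=\pp_1[Y_0]$ and $y=\pp_1[Y_1]$. Then $\iota D_1\Phi(\chi^\lambda)=\pm(x^2+xy+y^2)$.

\begin{prop}\label{prop:nonperiodic}
Let $\lambda$ lie in a wild block, and let $L$ be an $\cO\Sigma_n$-lattice with character $\chi^\lambda$. If $M=L/pL$ is indecomposable, then $M$ is neither projective nor periodic, and its component is of type $\Z A_\infty$.
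\end{prop}

\begin{proof}
Let $u_k$ be a product of $k$ disjoint $p$-cycles. Suppose $\iota D_1^k\Phi(\chi^\lambda)\neq0$. By Proposition \ref{prop:MN} and Lemma \ref{lem:iota}, there is a $p$-regular $h\in\Sigma_{n-pk}$ with $\chi^\lambda(u_kh)\neq0$. By Lemma \ref{lem:lattice}(1), $M$ is then not projective over $F\langle u_k\rangle$.

This applies to $k=w$, since $D_1^w\Phi(\chi^\lambda)$ is a non-zero integer. We claim that it also applies to some $k$ with $1\leq k<w$. For odd $p$ take $k=1$ and use Lemma \ref{lem:primitive}.

For $p=2$, specialize $\pp_1[Y_j]$ to an indeterminate $t_j$ and all other power sums to zero. This sends $\mathfrak a$ into the ideal $(t_0+t_1)$ and turns $D_1$ into $\partial/\partial t_0+\partial/\partial t_1$. It sends $\Phi(\chi^\lambda)$ to a non-zero multiple of $t_0^at_1^b$, where $a=|\lambda^0|$ and $b=|\lambda^1|$. So it is enough that $z^k$ has non-zero coefficient in $(z+t)^a(z-t)^b$. If $a\neq b$, take $k=w-1$, where the coefficient is $(a-b)t$. If $a=b$, then $w\geq4$ by \eqref{eq:wild}, and we take $k=w-2$, where the coefficient is $-at^2$. This proves the claim.

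Thus $M$ is non-projective on two non-conjugate subgroups of order $p$. By Quillen's stratification \cite[Vol.~II, Chapter 5]{Be}, these subgroups give two distinct lines in the support variety of $M$. The variety of an indecomposable periodic module is a single line \cite{Ca}. So $M$ is not periodic, and Proposition \ref{prop:AR}(1) applies.
\end{proof}

\section{Odd characteristic}\label{section:odd}

In this section $p$ is odd. The first theorem uses only the character of the Specht lattice, so we state it for every lattice with that character.

\begin{thm}\label{thm:odd}
Let $\lambda$ have weight at least $2$, and let $L$ be an $\cO\Sigma_n$-lattice with character $\chi^\lambda$. If $M=L/pL$ is indecomposable, then $M$ lies at the end of a component of type $\Z A_\infty$. In particular, this holds for $M=S^\lambda$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:nonperiodic}, the component is of type $\Z A_\infty$. Let $\ell$ be the quasi-length of $M$, and let $u$ be a $p$-cycle. By Lemma \ref{lem:lattice}(2), the restriction of $\theta_1^u(M)-\theta_{p-1}^u(M)$ to $\Sigma_{n-p}\leq C_{\Sigma_n}(u)$ is $(\partial_p\chi^\lambda)^\circ$. By Proposition \ref{prop:divide}, this is $\ell$ times a virtual Brauer character. Lemma \ref{lem:iota} and Proposition \ref{prop:MN} show that $\ell$ divides $\iota D_1\Phi(\chi^\lambda)$. Hence $\ell=1$ by Lemma \ref{lem:primitive}. The last assertion follows from Proposition \ref{prop:specht}(2).
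\end{proof}

Using all elements of order $p$, we can also separate the Specht modules from one another.

\begin{thm}\label{thm:heller}
Let $\lambda$ have weight $w\geq2$. If $\Omega^jS^\lambda\cong S^\mu$ for a partition $\mu$ and an integer $j$, then $\mu=\lambda$ and $j=0$.
\end{thm}

\begin{proof}
The partitions $\lambda$ and $\mu$ lie in the same block. Put $\eta=\chi^\mu-(-1)^j\chi^\lambda$. By \eqref{eq:omega} and Lemma \ref{lem:lattice}(2), $\eta$ vanishes on every permutation whose $p$-part has order exactly $p$. So if $m\geq1$ and $k_1,\ldots,k_m$ are prime to $p$, then $(\partial_{pk_1}\cdots\partial_{pk_m}\eta)^\circ=0$. By Lemma \ref{lem:iota} and Proposition \ref{prop:MN},
\begin{equation}\label{eq:taylor}
D_{k_1}\cdots D_{k_m}\Phi(\eta)\in\mathfrak a .
\end{equation}

Set $\pp_k[Y_i]=0$ for all $i$ and all $k$ divisible by $p$. This maps $A$ to the polynomial ring over $\Q$ in the variables $x_{k,i}=\pp_k[Y_i]$ with $p\nmid k$. Let $g$ be the image of $\Phi(\eta)$. On this ring $D_k$ acts as $k\sum_i\partial/\partial x_{k,i}$, and the image of $\mathfrak a$ vanishes on the subspace $V$ defined by $\sum_ix_{k,i}=0$ for all $k$. The directions of the derivations $D_k$ span a complement to $V$. By \eqref{eq:taylor}, every Taylor coefficient of $g$ of positive order in these directions vanishes on $V$. Therefore
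\begin{equation}\label{eq:invariant}
D_kg=0\qquad\text{whenever }p\nmid k .
\end{equation}

Let $\bar s_\alpha$ be the result of setting $\pp_k=0$ in $s_\alpha$ for all $k$ divisible by $p$. It determines, and is determined by, the Brauer character $(\chi^\alpha)^\circ$, and it involves $\pp_1^{|\alpha|}$ with non-zero coefficient. We have
$$g=\pm\prod_i\bar s_{\mu^i}[Y_i]\pm\prod_i\bar s_{\lambda^i}[Y_i].$$
Let $\mathbf n=(|\lambda^0|,\ldots,|\lambda^{p-1}|)$, and let $\mathbf e_i$ be the $i$th unit vector. The non-zero components of $D_1\prod_i\bar s_{\lambda^i}[Y_i]$ have exactly the multidegrees $\mathbf n-\mathbf e_i$ with $\lambda^i\neq\emptyset$. Since $w\geq2$, this set of vectors determines $\mathbf n$. As $D_1g=0$, it follows that $|\mu^i|=|\lambda^i|$ for all $i$.

So $g$ is homogeneous of multidegree $\mathbf n$. For fixed $k$ the derivatives $\partial g/\partial x_{k,i}$ have distinct multidegrees, and so all of them vanish by \eqref{eq:invariant}. Hence $g=0$. It follows that $(\chi^{\mu^i})^\circ$ is a rational multiple of $(\chi^{\lambda^i})^\circ$ for each $i$. The multiple is positive, and by Proposition \ref{prop:specht}(3) both it and its inverse are integers. So it is $1$, and Proposition \ref{prop:specht}(4) gives $\mu^i=\lambda^i$. Thus $\mu=\lambda$. Finally, $j=0$ because $S^\lambda$ is not periodic.
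\end{proof}

\begin{cor}\label{cor:one}
For odd $p$, each component of the stable Auslander--Reiten quiver of a wild block of $F\Sigma_n$ contains $S^\lambda$ for at most one partition $\lambda$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:odd}, two Specht modules in the same component both lie at its end, so they differ by a power of $\Omega^2$. Apply Theorem \ref{thm:heller}.
\end{proof}

\section{Characteristic two}\label{section:two}

In this section $p=2$. The lattices $\cO$ and $I$ now have the same reduction, so $\theta_1^u$ cannot in general be read off from the character. We avoid this by choosing an involution on which only one of the two occurs.

\subsection{Odd prime divisors of the quasi-length}
Let $\lambda$ have core $\kappa$ and weight $w\geq1$, and put $u=(1\ 2)(3\ 4)\cdots(2w-1\ \ 2w)$. The centralizer of $u$ contains $\Sigma_w\times\Sigma_{n-2w}$, where $\Sigma_w$ permutes the pairs $\{2i-1,2i\}$ and preserves the order within each pair. Let $\psi^\lambda$ be the character $s_{\lambda^0}s_{\lambda^1}$ of $\Sigma_w$.

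\begin{prop}\label{prop:parity}
The restriction of $\theta_1^u(S^\lambda)$ to $\Sigma_w\times\Sigma_{n-2w}$ is $(\psi^\lambda)^\circ\boxtimes(\chi^\kappa)^\circ$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:JP} $w$ times. The restriction of $S^\lambda_\cO$ to $\Sigma_{n-2w}\times\Sigma_2^w$ then has a filtration with factors
$$S^{\mu_0}_\cO\boxtimes T_{\mu_1/\mu_0}\boxtimes\cdots\boxtimes T_{\mu_w/\mu_{w-1}},$$
indexed by chains $\mu_0\subset\cdots\subset\mu_w=\lambda$ in which each step adds two nodes. The element $u$ acts as the generator of each $\Sigma_2$. If some step is not a domino, the factor is free over $\cO\langle u\rangle$. If every step is a domino, $u$ acts on the factor as $-1$ raised to the number of vertical dominoes, which is $\varepsilon(\lambda)$.

Suppose $\varepsilon(\lambda)=1$. Then the Tate cohomology group $\hat H^1(\langle u\rangle,-)$ vanishes on every factor, and hence on $S^\lambda_\cO$. As $\hat H^1(\langle u\rangle,I)\neq0$, the restriction of $S_\cO^\lambda$ to $\langle u\rangle$ has no summand $I$. If $\varepsilon(\lambda)=-1$, the same argument with $\hat H^0$ shows that it has no summand $\cO$. In both cases Lemma \ref{lem:lattice}(3) gives
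$$\theta_1^u(S^\lambda)(y)=\varepsilon(\lambda)\chi^\lambda(uy).$$

Take $y=\sigma h$, where $\sigma\in\Sigma_w$ and $h\in\Sigma_{n-2w}$ have odd order, and let $\sigma$ have cycle lengths $k_1,\ldots,k_m$. On the first $2w$ points, $u\sigma$ has cycle lengths $2k_1,\ldots,2k_m$. By Proposition \ref{prop:MN},
$$\chi^\lambda(u\sigma h)=\big(D_{k_1}\cdots D_{k_m}\Phi(\chi^\lambda)\big)\,\chi^\kappa(h)=\varepsilon(\lambda)\,\psi^\lambda(\sigma)\,\chi^\kappa(h).\qedhere$$
\end{proof}

\begin{lem}\label{lem:oddprime}
If $r$ is an odd prime, then $(\psi^\lambda)^\circ$ is not $r$ times a Brauer character.
\end{lem}

\begin{proof}
Consider the ring homomorphism $\vartheta\colon\Lambda\to\Lambda$ given by $\vartheta(s_\alpha)=\sum_\gamma s_{\alpha/\gamma}s_{\gamma'}$. It sends $\pp_k$ to $2\pp_k$ for odd $k$ and to $0$ for even $k$, so $\vartheta(\eta)$ depends only on $\eta^\circ$. Every Brauer character is of the form $\eta^\circ$ for some virtual character $\eta$. If the lemma were false, $r$ would therefore divide $\vartheta(\psi^\lambda)=\vartheta(s_{\lambda^0})\vartheta(s_{\lambda^1})$. Since $\Lambda/r\Lambda$ is a domain, it suffices to show that $r$ divides no $\vartheta(s_\alpha)$.

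The function $\vartheta(s_\alpha)$ is the supersymmetric Schur function with its two alphabets set equal. It is the generating function for fillings of $\alpha$ by $1'<1<2'<2<\cdots$ that weakly increase along rows and columns, with no primed letter repeated in a row and no unprimed letter repeated in a column. The letters $i'$ and $i$ both have weight $x_i$. The letters $1'$ and $1$ occupy a hook at the corner of $\alpha$, and a non-empty hook can be filled with them in exactly two ways. Taking this hook as large as possible and continuing, we see that the lexicographically leading term of $\vartheta(s_\alpha)$ is $2^dx_1^{b_1}\cdots x_d^{b_d}$, where $b_1,\ldots,b_d$ are the diagonal hook lengths of $\alpha$. Its coefficient is prime to $r$.
\end{proof}

\noindent\textbf{Example.} The self-conjugate partition $\lambda=(3,3,2)$ has quotient $((2),(1^2))$, so $\psi^\lambda=\chi^{(3,1)}+\chi^{(2,1^2)}$. Here $(\psi^\lambda)^\circ$ is twice a Brauer character. Thus the prime $2$ needs a different argument.

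\subsection{Even quasi-length}
We need two lemmas. The first will single out the self-conjugate partitions.

\begin{lem}\label{lem:square}
If $s_\alpha s_\gamma$ is a square in $\Lambda/2\Lambda$, then $\alpha=\gamma$.
\end{lem}

\begin{proof}
The squares in $\Lambda/2\Lambda=\mathbb F_2[h_1,h_2,\ldots]$ are the polynomials in which all exponents are even. For $\alpha\neq\emptyset$ put $m(\alpha)=\alpha_1+\alpha_1'-1$, and let $\alpha^-$ be $\alpha$ with its first row and column removed. Put $m(\emptyset)=0$. In the Jacobi--Trudi determinant for $s_\alpha$, the variable $h_{m(\alpha)}$ occurs only in the upper right corner, and all other entries have smaller index. So, modulo $2$,
$$s_\alpha=h_{m(\alpha)}\,s_{\alpha^-}+f_\alpha ,$$
where $s_{\alpha^-}$ and $f_\alpha$ involve only the $h_i$ with $i<m(\alpha)$.

We use induction on $|\alpha|+|\gamma|$. If $m(\alpha)>m(\gamma)$, then $s_\alpha s_\gamma$ has degree one in $h_{m(\alpha)}$ and is not a square. By symmetry we may assume $m(\alpha)=m(\gamma)=m>0$. The coefficient of $h_m^2$ in $s_\alpha s_\gamma$ is $s_{\alpha^-}s_{\gamma^-}$. It must be a square, so $\alpha^-=\gamma^-$ by induction. The coefficient of $h_m$ is then $s_{\alpha^-}(f_\alpha+f_\gamma)$, and it must be zero. Hence $s_\alpha=s_\gamma$ modulo $2$, and $\alpha=\gamma$.
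\end{proof}

The second lemma is close to the lower bounds for Cartan invariants in \cite{BU}. We give a proof of the form that we need.

\begin{lem}\label{lem:cartan}
Let $\Psi=\sum_\nu d_\nu\chi^\nu$ be the character of a non-zero projective lattice in a block of weight $w\geq3$. Then $\sum_{\nu\neq\nu'}d_\nu^2\geq3$.
\end{lem}

\begin{proof}
As $\Psi$ vanishes on $2$-singular elements, every $D_k$ kills $\Phi(\Psi)$. So $\Phi(\Psi)=f[Y_0-Y_1]$ for some non-zero $f$ of degree $w$, and setting $Y_1=0$ shows that $f\in\Lambda$. Self-conjugate partitions contribute to $\Phi(\Psi)$ only in bidegree $(w/2,w/2)$.

The components of bidegree $(w,0)$ and $(0,w)$ are $f[Y_0]$ and $f[-Y_1]$. They contribute $2\langle f,f\rangle$ to the sum, which suffices unless $f=\pm s_\alpha$. In that case they contribute $2$. The component of bidegree $(w-1,1)$ is then $\mp(\partial_1s_\alpha)[Y_0]\,\pp_1[Y_1]\neq0$, and it contributes at least $1$ more because $w\geq3$.
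\end{proof}

\begin{thm}\label{thm:two}
Let $p=2$, and let $\lambda$ have weight at least $3$. If $S^\lambda$ is indecomposable, then it lies at the end of a component of type $\Z A_\infty$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:nonperiodic}, the component is of type $\Z A_\infty$. Write $S^\lambda=X[1,\ell]$. The character $\chi^\kappa$ has defect zero, so $(\chi^\kappa)^\circ$ is irreducible. Propositions \ref{prop:divide} and \ref{prop:parity} therefore show that $(\psi^\lambda)^\circ$ is $\ell$ times a Brauer character. By Lemma \ref{lem:oddprime}, $\ell$ is a power of $2$.

It remains to show that $\ell$ is odd. Suppose that $\ell=2m$. Applied to Brauer characters, \eqref{eq:wing} reads
\begin{equation}\label{eq:brauer}
(\chi^\lambda)^\circ=\sum_{t=1}^{\ell}\varphi_{X_t}-\sum_{1\leq a\leq b<\ell}\varphi_{P_{a,b}} .
\end{equation}

\vskip .1in
\noindent\textbf{Case 1.} Assume $\lambda\neq\lambda'$. The Brauer characters of $X_t$ and $\Omega^2X_t$ differ by an integral combination of Brauer characters of projective modules. So \eqref{eq:brauer} gives
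$$(\chi^\lambda)^\circ=\ell\,\varphi_{X_1}+\Psi^\circ,$$
where $\Psi=\sum_\nu c_\nu\chi^\nu$ is a virtual projective character in the block. By Lemma \ref{lem:iota}, $\iota\Phi(\chi^\lambda)\equiv\iota\Phi(\Psi)$ modulo $2$.

For every $\nu$ in the block we have $\iota\Phi(\chi^\nu)=\pm s_{\nu^0}s_{(\nu^1)'}$. Since $\Psi$ vanishes on odd permutations, $c_\nu=c_{\nu'}$. Since $(\chi^\nu)^\circ=(\chi^{\nu'})^\circ$, Lemma \ref{lem:iota} gives $\iota\Phi(\chi^\nu)=\iota\Phi(\chi^{\nu'})$. So the terms with $\nu\neq\nu'$ cancel in pairs modulo $2$, and
$$s_{\lambda^0}s_{(\lambda^1)'}\equiv\sum_{\nu=\nu'}c_\nu\,s_{\nu^0}^2\pmod 2 .$$
The right-hand side is a square modulo $2$. By Lemma \ref{lem:square}, $\lambda^0=(\lambda^1)'$. This says that $\lambda=\lambda'$, a contradiction.

\vskip .1in
\noindent\textbf{Case 2.} Assume $\lambda=\lambda'$. Then $S^\lambda$ is self-dual by Proposition \ref{prop:specht}(1). Duality takes almost split sequences to almost split sequences and reverses their direction, so it acts on the component of $S^\lambda$ as a reflection. That is, there is an integer $k$ with $X[s,t]^*\cong X[k-t,k-s]$ for all $s\leq t$. As $X[1,\ell]$ is fixed, $k=\ell+1$. Simple modules are self-dual, so $\varphi_{X_t}=\varphi_{X_{\ell+1-t}}$.

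Suppose $P_{a,b}\neq0$, and let $D$ be its head. Then $X[a,b]\cong\Omega D$ has the same quasi-length as $D$, so $a=b$ by Proposition \ref{prop:AR}(3). The module $P=P_{a,a}$ is self-dual, and hence
$$X_{a+1}\cong P/\soc P\cong(\rad P)^*\cong X_a^*\cong X_{\ell+1-a}.$$
Thus $a=m$, and \eqref{eq:brauer} becomes
$$(\chi^\lambda)^\circ=2\sum_{t=1}^m\varphi_{X_t}-\varphi_{P_{m,m}} .$$

If $P_{m,m}=0$, then every composition multiplicity of $S^\lambda$ is even, contrary to Proposition \ref{prop:specht}(3). So $P_{m,m}=P$ is the projective cover of a simple module $D$, and $X_m\cong\rad P$. Put $d_\nu=[S^\nu:D]$ and $c=[P:D]$. By Brauer reciprocity, $P$ lifts to a lattice with character $\sum_\nu d_\nu\chi^\nu$, and $c=\sum_\nu d_\nu^2$. Counting $D$ in the last displayed equation gives $d_\lambda\geq2(c-1)-c=c-2$. Therefore
$$\sum_{\nu\neq\lambda}d_\nu^2=c-d_\lambda^2\leq2+d_\lambda-d_\lambda^2\leq2 .$$
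As $\lambda$ is self-conjugate, this contradicts Lemma \ref{lem:cartan}.

\vskip .1in
Both cases are impossible, so $\ell=1$.
\end{proof}

\section{Conclusion and future research}\label{section:conclude}

The results of the preceding sections combine as follows.

\begin{thm}
Let $S^\lambda$ be a Specht module in a wild block of $F\Sigma_n$. If $p=2$, assume that $S^\lambda$ is indecomposable.
\begin{enumerate}
\item The module $S^\lambda$ is not periodic, and its stable Auslander--Reiten component is of type $\Z A_\infty$.
\item The module $S^\lambda$ lies at the end of this component. Equivalently, the middle term of the almost split sequence ending in $S^\lambda$ has exactly one non-projective indecomposable summand.
\item If $p$ is odd, then $\Omega^jS^\lambda$ is not isomorphic to a Specht module for any $j\neq0$, and the component of $S^\lambda$ contains no other Specht module.
\end{enumerate}
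\end{thm}

Two questions remain, both in characteristic two. First, a Specht module may then be decomposable, and one can ask whether each of its summands lies at the end of its component. Proposition \ref{prop:divide} applies to a non-periodic summand, but Proposition \ref{prop:parity} computes $\theta_1^u$ only for the whole module, so our argument does not decide this. Second, the proof of Theorem \ref{thm:heller} uses Lemma \ref{lem:lattice}(2) and Proposition \ref{prop:specht}(4), and both fail for $p=2$. We do not know whether two non-isomorphic Specht modules in a wild $2$-block can lie in the same component.

\end{document}
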